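\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}

\title{Near-Optimal Oblivious Reachability and Distance Preservers\\ via Nested Cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to one logarithmic factor, the worst-case price of building a preserver without knowing the demand pairs. A preserver is a sparse subgraph that retains reachability or distances for $p$ given pairs of vertices. Let $\RP(n,p)$ be the worst-case size of an optimal reachability preserver when all pairs are known in advance. We prove that every $n$-vertex digraph has a single polynomially bounded edge weighting such that, for every $p$, the lightest paths of \emph{any} $p$ pairs together use $O(\RP(n,p)\log n)$ edges. The offline, online and fully non-adaptive problems therefore have the same extremal exponents. The same holds for exact distance preservers in every class of graphs closed under edge deletion, and there are analogous statements for fault-tolerant and approximate preservers.

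All of these results follow from one black-box reduction, which turns an arbitrary offline construction into a family of \emph{nested cores}.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a network $G$ on $n$ vertices has to serve a set $P$ of $p$ demand pairs, and that we wish to keep as few of its edges as possible. A subgraph is a \emph{reachability preserver} if it connects every pair of $P$ that $G$ connects. It is a \emph{distance preserver} if it also retains the distances of these pairs. In both cases, building a preserver amounts to choosing one path per pair so that the paths overlap heavily.

Arranging this overlap seems to require coordination between the pairs, and the pairs are often not available at the same time. This leads to three models. The graph is known from the start in each of them.
\begin{itemize}
\item In the \emph{offline} model, all of $P$ is given at once.
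\item In the \emph{online} model, the pairs arrive one at a time, and each must be assigned its path irrevocably before the next arrives.
\item In the \emph{oblivious}, or fully non-adaptive, model, a path $\pi(s,t)$ is fixed beforehand for every pair as a function of $G$ alone. The preserver for $P$ is the union of the paths of its pairs.
\end{itemize}
Each model is at least as restrictive as the one before it. The question of this paper is whether these restrictions force polynomially larger preservers in the worst case. We show that they do not.

\paragraph{Reachability Preservers.}
Let $\RP(n,p)$ be the least number such that any set of at most $p$ pairs in any $n$-vertex digraph has a reachability preserver with at most that many edges. Table~\ref{tab:reach} lists bounds in the three models.

Abboud and Bodwin \cite{AB18} began the systematic study of $\RP(n,p)$. Bodwin, Hoppenworth and Trabelsi \cite{BHT23} characterized it in terms of path systems and improved the upper bound. A polynomial gap to the lower bounds remains. Both upper bounds analyze an edge-minimal preserver, which can be found only after all the pairs are known.

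\begin{table}[t]
\centering
{\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Citation} & \textbf{Preserver Size} & \textbf{Model}\\ \hline
Implicit in Coppersmith \& Elkin \cite{CE06} & $O(\min\{np^{1/2},\,n^{1/2}p\}+n)$ & oblivious\\ \hline
Abboud \& Bodwin \cite{AB18} & $O(n^{2/3}p^{2/3}+n)$ & offline\\ \hline
Bodwin, Hoppenworth, Trabelsi \cite{BHT23} & $O(n^{3/4}p^{1/2}+n^{5/8}p^{11/16}+n)$ & offline\\ \hline
Bodwin \& Le \cite{BL25} & $O(n^{0.72}p^{0.56}+n^{0.6}p^{0.7}+n)$ & online\\ \hline
\textbf{New} & $O(\RP(n,p)\log n)$ & oblivious\\ \hline\hline
Abboud \& Bodwin \cite{AB18} & $\Omega(n^{2/(d+1)}p^{(d-1)/d})$, fixed $d\ge2$ & all\\ \hline
By definition & $\RP(n,p)$ & all\\ \hline
\end{tabular}}
\caption{Reachability preservers. The first five rows are upper bounds and the last two are lower bounds.}
\label{tab:reach}
\end{table}

Bodwin and Le \cite{BL25} gave the first online construction that improves on the classical bound of Coppersmith and Elkin \cite{CE06}. They also showed how to commit to the paths in advance, provided that the rule may use either the number of pairs or the index at which a pair arrives. Their bound comes from the analysis of a particular online algorithm. It does not relate the best possible online or oblivious size to $\RP(n,p)$ itself, so a better offline bound would not have carried over to either model.

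\paragraph{Distance Preservers and Tiebreaking.}
For a class $\G$ of graphs, define $\DP_{\G}(n,p)$ in the same way, with distances in place of reachability. Here an oblivious construction is a rule for breaking ties between shortest paths. Coppersmith and Elkin \cite{CE06} proved that, in undirected graphs, every \emph{consistent} rule gives $O(\min\{np^{1/2},n^{1/2}p\}+n)$ edges. A rule is consistent if subpaths of chosen paths are themselves chosen.

When arbitrary edge lengths are allowed, obliviousness is free, since a small perturbation makes shortest paths unique. For unweighted graphs the perturbation leaves the class, so this argument gives only the extremal bound for weighted graphs. Constructions that exploit unit lengths look at $P$ instead. Bodwin and Vassilevska Williams \cite{BV16} obtained $O(n^{2/3}p^{2/3}+np^{1/3})$ edges for undirected unweighted graphs in this way. They also showed that consistency alone cannot improve on \cite{CE06}. Bounds for weighted and unweighted graphs are the subject of several recent preprints \cite{CCTY26,NCS26,TS26}. Our proofs do not use these papers, and our reduction applies to any offline bound.

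\paragraph{Missing Spanners.}
Kogan and Parter \cite{KP22} derive preservers from hopsets through an intermediate object. An \emph{$r$-missing spanner} is a subgraph $H$ such that every pair has a suitable path with at most $r$ edges outside $H$. It gives a preserver of size $|H|+pr$ for any $p$ pairs. Our main step is a converse: every preserver bound yields a missing spanner of nearly the same quality.

\subsection{Results}

Our first result removes any polynomial gap between the three models for reachability.

\begin{theorem}[Reachability]\label{thm:reach}
Every $n$-vertex digraph has positive integer edge weights of size $O(n^4)$ with the following property. For every $p$, every set of $p$ reachable pairs, and every choice of a minimum-weight path for each pair, the union of the paths has $O(\RP(n,p)\log n)$ edges. Such weights can be found in polynomial time with high probability.
\end{theorem}

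The bound is optimal up to the factor $O(\log n)$, even among offline constructions. The algorithm does not need to know the function $\RP$.

\begin{theorem}[Distances]\label{thm:dist}
Let $\G$ be a class of directed or undirected graphs with positive edge lengths that is closed under edge deletion. Every $n$-vertex $G\in\G$ has a consistent tiebreaking rule such that, for every $p$, the chosen shortest paths of any $p$ pairs together use $O(\DP_{\G}(n,p)\log n)$ edges. Such a rule can be found in polynomial time with high probability.
\end{theorem}

Thus, although some consistent rules are poor \cite{BV16}, every graph has one that is near-optimal for all $p$ at once.

A subgraph $H$ is an \emph{$f$-fault-tolerant} preserver if $H-X$ is a preserver of $G-X$ for every set $X$ of at most $f$ edges. In this setting each pair needs a subgraph rather than a path.

\begin{theorem}[Faults]\label{thm:faults}
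Let $Z(n,p)$ be the offline extremal size of $f$-fault-tolerant reachability (or distance) preservers in a class closed under edge deletion. In every $n$-vertex graph of the class, one can fix an $f$-fault-tolerant preserver for each single pair so that, for every $p$, any $p$ of them together use $O(Z(n,p)\log n)$ edges.
\end{theorem}

Substituting the offline bounds of \cite{BL25}, \cite{BV16} and \cite{CCC22}, which are the expressions below without the factor $\log n$, gives explicit constructions.

\begin{corollary}\label{cor:explicit}
There are oblivious constructions of the following sizes, valid for all $p$ simultaneously:
\begin{enumerate}
\item $O\big((n^{0.72}p^{0.56}+n^{0.6}p^{0.7}+n)\log n\big)$ for reachability;
\item $O\big((n^{2/3}p^{2/3}+np^{1/3})\log n\big)$ for distances in undirected unweighted graphs;
\item $O(n^{4/3}p^{1/3}\log n)$ for reachability under two edge failures.
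\end{enumerate}
\end{corollary}

At $p=n$, the first two bounds are $\tilde O(n^{1.3})$ and $\tilde O(n^{4/3})$, whereas the analysis of \cite{CE06} gives $O(n^{3/2})$.

Finally, we treat approximate distances. For $\alpha\ge1$ and $\beta\ge0$, a subgraph $H$ is a \emph{pairwise $(\alpha,\beta)$-spanner} if $\dist_H(s,t)\le\alpha\dist_G(s,t)+\beta$ for all $(s,t)\in P$.

\begin{theorem}[Approximate distances]\label{thm:approx}
Let $Z(n,p)$ be the offline extremal size of pairwise $(\alpha,\beta)$-spanners in a class closed under edge deletion. For an integer $\tau\ge2$, put $L=\lfloor4\log_\tau n\rfloor+1$ and $R=L(L+1)$. In every $n$-vertex graph $G$ of the class, one can fix for each reachable pair $(s,t)$ a path of length at most $\alpha^R(\dist_G(s,t)+R\beta)$ so that, for every $p$, any $p$ of these paths together use at most $36\tau^2L\cdot Z(n,p)$ edges.
\end{theorem}

With $\tau=2$, an offline bound for stretch $1+\Theta(\epsilon/\log^2n)$ gives an oblivious bound for stretch $1+\epsilon$, at the cost of a factor $O(\log n)$ in size. With $\tau=\lceil n^{\delta}\rceil$ for fixed $\delta>0$, constant stretch and constant additive error remain constant, at the cost of a factor $O(n^{2\delta})$.

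\subsection{Organization}
Section~\ref{sec:overview} explains the ideas of the proof. Section~\ref{sec:prelim} sets up a framework common to all of the problems above, and Section~\ref{sec:cores} constructs nested cores in that framework. Section~\ref{sec:exact} proves Theorems~\ref{thm:reach} and~\ref{thm:dist}, and Section~\ref{sec:more} proves Theorems~\ref{thm:faults} and~\ref{thm:approx}. Section~\ref{sec:conclusion} discusses the limits of the reduction.

\section{Technical Overview}\label{sec:overview}

We describe the case of reachability. Fix $p$ and write $B=\RP(n,p)$. The first goal is a \emph{core}: a set of $O(B\log n)$ edges outside of which every pair needs only $O(B/p)$ edges.

\paragraph{The Natural Attempt.}
One might sample $p$ pairs and take an optimal preserver for them as the core. This set is small, but nothing guarantees that it helps a new pair. Adding one pair to the instance may change the optimal preserver entirely.

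\paragraph{Our First Step: A Single Core.}
We keep the \emph{input} of the offline construction rather than its output. Give each pair a path, and let $a$ be the average length of these paths. Sample $t$ pairs and sparsify the union of their paths to at most $B$ edges. Each surviving edge is private to at most one sampled path. By symmetry, the last path has at most $B/t$ surviving private edges in expectation.

Consequently, if we buy the first $t-1$ paths in full, a random pair needs only $B/t$ further edges on average. Taking $t\approx8B/a$ reduces the average need by a constant factor at cost $O(B)$. We call the edges that a pair still needs its \emph{fragment}, and we repeat the step on those pairs whose fragments are still large. The total size of the large fragments is initially polynomial in $n$, so $O(\log n)$ rounds suffice.

The symmetry argument is in the spirit of the sampling lemmas of Clarkson \cite{Cla95} and of G\"artner and Welzl \cite{GW01}. Shrinking fragments in repeated random rounds is familiar from work on sunflowers and thresholds \cite{ALWZ21,PP24}. There one samples ground elements independently. Here we sample whole fragments, and the offline bound is what forces progress.

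\paragraph{Our Second Step: Nested Cores.}
An oblivious rule must use one path for all values of $p$. A path that is cheap with respect to a large core may be expensive with respect to a small one, so cores built separately do not suffice.

The construction above has a useful extra property: the final fragment of a pair lies inside the set that the pair started with. We therefore build the cores \emph{from the largest to the smallest}, starting each from the output of the previous one. A later stage introduces new edges only from its own, smaller core. Adding these edges to all the larger cores costs only a geometric sum.

\paragraph{From Cores to Weights.}
For each core, we charge every edge outside it in inverse proportion to the number of such edges that a pair is allowed. Every pair has a path of total charge $O(\log n)$. Conversely, any such path meets each allowance up to a factor $O(\log n)$. This loss affects only the edges outside the core, so it adds to the earlier logarithm and does not multiply it.

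\section{Preliminaries}\label{sec:prelim}

Graphs are simple and have $n\ge2$ vertices and at least one edge. We identify a spanning subgraph with its edge set.

\subsection{Demand Systems and Sparsifiers}

\begin{definition}
A \emph{demand system} consists of a set $E$ of $m\ge1$ edges, a set $Q$ of $N\ge1$ demands, and, for each $q\in Q$ and each integer $k\ge0$, a family of subsets of $E$ called \emph{$k$-feasible for $q$}. We require that:
\begin{itemize}
\item $E$ is $0$-feasible for $q$;
\item every superset of a $k$-feasible set is $k$-feasible;
\item every $k$-feasible set is $(k+1)$-feasible.
\end{itemize}
The system is \emph{exact} if feasibility does not depend on $k$.
\end{definition}

The index $k$ records accumulated error. It matters only for Theorem~\ref{thm:approx}.

\begin{definition}
Let $Z:\{1,\dots,N\}\to[1,\infty)$ be nondecreasing. A \emph{sparsifier of size $Z$} is a function $\A$ that maps a set $F\subseteq E$ and a nonempty set $P\subseteq Q$ to a set $\A(F,P)\subseteq F$, such that:
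\begin{itemize}
\item $|\A(F,P)|\le Z(|P|)$;
\item if $q\in P$ and $F$ is $k$-feasible for $q$, then $\A(F,P)$ is $(k+1)$-feasible for $q$.
\end{itemize}
\end{definition}

Note that $\A$ depends only on the sets $F$ and $P$, and not on any ordering of $P$. Replacing $Z$ by $\min\{Z,m\}$, we always assume that $Z\le m$.

\subsection{Sparsifiers for Exact Preservers}

Consider reachability preservers or distance preservers, with or without fault tolerance. Given $G=(V,E)$, let $Q$ be the set of pairs $(s,t)$ with $s\neq t$ such that $s$ reaches $t$. All other pairs need no edges. Call $F$ feasible for $q$ if $(V,F)$ is a preserver of $G$ for the single pair $q$. This is an exact demand system with $N,m\le n^2$.

\begin{lemma}\label{lem:minimal}
Suppose that $G$ lies in a class closed under edge deletion, and let $Z(n,p)$ be the offline extremal size for that class. Then the system above has a sparsifier of size $p\mapsto Z(n,p)$. It can be evaluated with $O(Nm)$ feasibility tests.
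\end{lemma}

\begin{proof}
Fix an order on $E$. Given $F$ and $P$, let $P'$ consist of the demands in $P$ for which $F$ is feasible. Scan $F$ in order, deleting an edge whenever the remaining set is still feasible for all of $P'$. Let $\A(F,P)$ be the resulting set $S$.

Since feasibility is closed under supersets, no proper subset of $S$ is feasible for all of $P'$. The graph $(V,S)$ lies in the class, so it has a preserver $S'\subseteq S$ for $P'$ with $|S'|\le Z(n,|P|)$. A preserver of a preserver is a preserver of $G$, so $S'$ is feasible for all of $P'$. Hence $S'=S$.
\end{proof}

\section{Nested Cores}\label{sec:cores}

Throughout this section, fix a demand system, a sparsifier $\A$ of size $Z$, and an integer $\tau\ge2$. Put
\[
L=\lfloor\log_\tau(Nm)\rfloor+1,\qquad J=\lceil\log_\tau m\rceil\le L .
\]
We prove the following theorem.

\begin{theorem}[Nested cores]\label{thm:cores}
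There are sets $K_0\subseteq\dots\subseteq K_J\subseteq E$, integers $p_0,\dots,p_J\in\{0,\dots,N\}$, and a set $W_q\subseteq E$ for each $q\in Q$, with the following properties for all $q$ and $j$:
\begin{enumerate}
\item $W_q$ is $L(L+1)$-feasible for $q$.
\item $|K_j|\le32L\tau^{j+1}$.
\item $p_j\cdot|W_q\setminus K_j|\le4\tau^{j+1}$.
\item $p_j\ge p$ whenever $1\le p\le N$ and $Z(p)\le\tau^j$.
\end{enumerate}
For any $\eta>0$, these objects can be found with probability at least $1-\eta$, without knowledge of $Z$. The running time and the number of calls to $\A$ are polynomial in $N$, $m$, $\log\tau$ and $\log(1/\eta)$.
\end{theorem}

\subsection{One Round of Sampling}\label{sec:round}

Fix a budget $B\ge1$ and an integer $p\in\{1,\dots,N\}$. A \emph{$k$-state} consists of a core $H\subseteq E$ and a fragment $F_q\subseteq E$ for each $q\in Q$, such that $H\cup F_q$ is $k$-feasible for $q$. Call $q$ \emph{heavy} if $|F_q|>4\tau B/p$. Let $U$ be the set of heavy demands, and define the potential
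\[
\Phi=\sum_{q\in U}|F_q|.
\]

\paragraph{Construction of the Next State.}
Suppose that $U\ne\emptyset$. Put $a=\Phi/|U|$ and $t=\lceil4\tau B/a\rceil$. Since $a>4\tau B/p$, we have $1\le t\le p$.
\begin{itemize}
\item[--] \textbf{Sample}: Draw $q_1,\dots,q_{t-1}$ independently and uniformly from $U$. Let $Y=F_{q_1}\cup\dots\cup F_{q_{t-1}}$, which is empty if $t=1$.
\item[--] \textbf{Core}: Let $H'=H\cup Y$.
\item[--] \textbf{Fragments}: For $q\notin U$, let $F'_q=F_q$. For $q\in U$, let
\[
S_q=\A\big(H'\cup F_q,\ \{q_1,\dots,q_{t-1},q\}\big),\qquad F'_q=S_q\setminus H'.
\]
\end{itemize}

\paragraph{Properties of the Next State.}
Write $\Phi'$ for the potential of the new fragments.

\begin{claim}\label{claim:valid}
The core $H'$ and the fragments $F'_q$ form a $(k+1)$-state, and $F'_q\subseteq F_q$ for every $q$.
\end{claim}

\begin{proof}
For $q\notin U$, the set $H'\cup F'_q$ contains $H\cup F_q$, and the fragment is unchanged.

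For $q\in U$, the set $H'\cup F_q$ is $k$-feasible for $q$, so $S_q$ is $(k+1)$-feasible for $q$. The same then holds for its superset $H'\cup F'_q$. Finally, $S_q\subseteq H'\cup F_q$ gives $F'_q\subseteq F_q$.
\end{proof}

\begin{claim}\label{claim:shrink}
If $Z(p)\le B$, then $\mathbb E[\Phi']\le\Phi/(4\tau)$.
\end{claim}

\begin{proof}
For the analysis, draw one more independent uniform demand $q_t\in U$. Define
\[
S=\A\Big(H\cup\bigcup_{i=1}^{t}F_{q_i},\ \{q_1,\dots,q_t\}\Big),
\qquad
D_i=S\setminus\Big(H\cup\bigcup_{h\ne i}F_{q_h}\Big)\quad(1\le i\le t).
\]
We have $D_i\subseteq F_{q_i}$, while $D_h\cap F_{q_i}=\emptyset$ for $h\neq i$. So $D_1,\dots,D_t$ are pairwise disjoint subsets of $S$, even when some demand is drawn more than once. At most $t\le p$ distinct demands are drawn, and hence
\[
\sum_{i=1}^t|D_i|\le|S|\le Z(p)\le B.
\]
Permuting $q_1,\dots,q_t$ preserves their joint distribution, leaves $S$ unchanged, and permutes the sets $D_i$ accordingly. All the $|D_i|$ therefore have the same expectation, which gives
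\[
\mathbb E|D_t|\le \frac Bt\le\frac a{4\tau}.
\]
By construction, $S=S_{q_t}$ and $D_t=F'_{q_t}$. The family $(F'_q)_{q\in U}$ is determined by $q_1,\dots,q_{t-1}$, so it is independent of $q_t$. Thus
\[
\mathbb E\sum_{q\in U}|F'_q|=|U|\cdot\mathbb E|D_t|\le\frac{|U|\,a}{4\tau}=\frac{\Phi}{4\tau}.
\]
No demand outside $U$ becomes heavy, so $\Phi'\le\sum_{q\in U}|F'_q|$.
\end{proof}

Call the round \emph{successful} if $|Y|\le16\tau B$ and $\Phi'\le\Phi/\tau$.

\begin{claim}\label{claim:success}
If $Z(p)\le B$, then the round is successful with probability at least $1/2$.
\end{claim}

\begin{proof}
We have $\mathbb E|Y|\le(t-1)a<4\tau B$. By Markov's inequality and Claim~\ref{claim:shrink}, each of the two conditions fails with probability at most $1/4$.
\end{proof}

\subsection{A Single Core}\label{sec:single}

\begin{lemma}\label{lem:single}
Suppose that $Z(p)\le B$, and that $X_q$ is $k$-feasible for $q$, for each $q\in Q$. Then there are a set $H\subseteq E$ and sets $F_q\subseteq X_q$ such that, for every $q$,
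\[
|H|\le16L\tau B,\qquad p\,|F_q|\le4\tau B,\qquad H\cup F_q\text{ is $(k+L)$-feasible for }q.
\]
\end{lemma}

\begin{proof}
Start from the $k$-state with $H=\emptyset$ and $F_q=X_q$. While some demand is heavy, perform a successful round, which exists by Claim~\ref{claim:success}.

Initially $\Phi\le Nm<\tau^L$, and $\Phi$ is a positive integer as long as some demand is heavy. So the process stops after at most $L$ rounds, and then $p\,|F_q|\le4\tau B$ for every $q$. Each round adds at most $16\tau B$ edges to the core. The inclusion $F_q\subseteq X_q$ and the feasibility statement follow from Claim~\ref{claim:valid}.
\end{proof}

Taking $X_q=E$, $\tau=2$ and $B=Z(p)$ in the systems of Lemma~\ref{lem:minimal} gives an $(8Z(p)/p)$-missing spanner with $O(Z(p)\log n)$ edges. This is the converse mentioned in the introduction.

\paragraph{The Procedure.}
The proof can be run for any $B$ and $p$, whether or not $Z(p)\le B$. Attempt each round up to
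\[
T=\lceil\log_2(L(L+1)/\eta)\rceil
\]
times, keep the first successful attempt, and abort if there is none. We may assume that $\eta<1$. Success can be checked directly, and Claim~\ref{claim:valid} does not use the hypothesis $Z(p)\le B$. So every run that does not abort returns sets satisfying the conclusion of Lemma~\ref{lem:single}. If $Z(p)\le B$, the run aborts with probability at most $L2^{-T}\le\eta/(L+1)$.

\subsection{All Budgets at Once}\label{sec:nest}

We now prove Theorem~\ref{thm:cores}.

\paragraph{Construction of the Nested Cores.}
Let $W_q^{J+1}=E$ for every $q$. For $j=J,J-1,\dots,0$, in this order, run the procedure with $B=\tau^j$ and $X_q=W_q^{j+1}$, once for each $p\in\{1,\dots,N\}$.
\begin{itemize}
\item[--] If some run does not abort, let $p_j$ be the largest value of $p$ for which this happens, and let $H_j$ and $(F_q^j)_{q\in Q}$ be the output of that run.
\item[--] Otherwise, let $p_j=0$, $H_j=\emptyset$ and $F_q^j=W_q^{j+1}$.
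\end{itemize}
In both cases put $W_q^j=H_j\cup F_q^j$. The output is
\[
W_q=W_q^0,\qquad K_j=H_0\cup\dots\cup H_j .
\]
This takes at most $(J+1)NLT$ attempted rounds, each with at most $N$ calls to $\A$.

\paragraph{Properties of the Nested Cores.}
In both cases of the construction,
\begin{equation}\label{eq:level}
F_q^j\subseteq W_q^{j+1},\qquad |H_j|\le16L\tau^{j+1},\qquad p_j|F_q^j|\le4\tau^{j+1}.
\end{equation}
There are $J+1\le L+1$ levels, and each raises the feasibility index by at most $L$. This proves property~1. Since $\tau\ge2$,
\[
|K_j|\le\sum_{i=0}^j16L\tau^{i+1}\le32L\tau^{j+1},
\]
which is property~2. Property~3 follows from \eqref{eq:level} and the next claim.

\begin{claim}\label{claim:nested}
For all $q$ and $j$, we have $W_q\setminus K_j\subseteq F_q^j$.
\end{claim}

\begin{proof}
By \eqref{eq:level}, $W_q^i\subseteq H_i\cup W_q^{i+1}$ for every $i$. Applying this for $i=0,\dots,j-1$ gives
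\[
W_q^0\subseteq H_0\cup\dots\cup H_{j-1}\cup W_q^j=K_j\cup F_q^j.\qedhere
\]
\end{proof}

For property~4, fix $j$ and consider the largest $p$ with $Z(p)\le\tau^j$, if there is one. The run for this $p$ aborts with probability at most $\eta/(L+1)$, whatever happened at earlier levels. If it does not abort, then $p_j\ge p$. A union bound over the levels completes the proof of Theorem~\ref{thm:cores}. \qed

\begin{corollary}\label{cor:union}
For every nonempty $P\subseteq Q$,
\[
\Big|\bigcup_{q\in P}W_q\Big|\le36\tau^2L\cdot Z(|P|).
\]
\end{corollary}

\begin{proof}
Let $p=|P|$, and let $j\ge0$ be the least integer with $Z(p)\le\tau^j$. Since $1\le Z(p)\le m$, we have $j\le J$ and $\tau^j\le\tau Z(p)$. Property~4 gives $p\le p_j$. By properties~2 and~3,
\[
\Big|\bigcup_{q\in P}W_q\Big|\le|K_j|+\sum_{q\in P}|W_q\setminus K_j|\le32L\tau^{j+1}+4\tau^{j+1}\le36\tau^2L\cdot Z(p).\qedhere
\]
\end{proof}

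\section{Applications to Reachability and Distance Preservers}\label{sec:exact}

In this section the demand system is exact and $\tau=2$. For a graph on $n$ vertices, this makes $J\le L=O(\log n)$.

\subsection{Construction of the Weights}

Take the objects of Theorem~\ref{thm:cores} and define
\[
w(e)=1+\sum_{j:\ e\notin K_j}p_j2^{J-j}.
\]
These are positive integers of size at most $1+N2^{J+1}=O(Nm)$. For $X\subseteq E$, write $w(X)=\sum_{e\in X}w(e)$, so that
\begin{equation}\label{eq:weight}
w(X)=|X|+\sum_{j=0}^J2^{J-j}\,p_j\,|X\setminus K_j| .
\end{equation}

\begin{lemma}\label{lem:weights}
For each $q\in Q$, let $X_q$ be any feasible set for $q$ of minimum weight. Then, for every nonempty $P\subseteq Q$,
\[
\Big|\bigcup_{q\in P}X_q\Big|\le162L\cdot Z(|P|).
\]
\end{lemma}

\begin{proof}
The set $W_q$ is feasible for $q$. By \eqref{eq:weight}, property~3 and $m\le2^J$,
\[
w(X_q)\le w(W_q)\le2^J+\sum_{j=0}^J2^{J-j}\cdot8\cdot2^j=(8J+9)2^J\le17L\cdot2^J .
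\]
Every term of \eqref{eq:weight} is nonnegative, so $p_j|X_q\setminus K_j|\le17L\cdot2^j$ for every $j$.

Let $p=|P|$, and choose $j$ as in the proof of Corollary~\ref{cor:union}, so that $p\le p_j$ and $2^j\le2Z(p)$. Then
\[
\Big|\bigcup_{q\in P}X_q\Big|\le|K_j|+\sum_{q\in P}|X_q\setminus K_j|\le64L\cdot2^j+17L\cdot2^j\le162L\cdot Z(p).\qedhere
\]
\end{proof}

\subsection{Application to Reachability}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Use the reachability system and the sparsifier of Lemma~\ref{lem:minimal}, with $Z(p)=\RP(n,p)$. A set is feasible for $(s,t)$ exactly when it contains an $s$--$t$ path. Since the weights are positive, the minimum-weight feasible sets are exactly the minimum-weight $s$--$t$ paths. The size bound is therefore Lemma~\ref{lem:weights}.

The weights are of size $O(Nm)=O(n^4)$. A feasibility test is a graph search, so the construction runs in polynomial time.
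\end{proof}

\subsection{Application to Exact Distances}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Use the distance system and the sparsifier of Lemma~\ref{lem:minimal}, with $Z(p)=\DP_{\G}(n,p)$. A set is feasible for $(s,t)$ exactly when it contains a shortest $s$--$t$ path of $G$. Number the edges $e_1,\dots,e_m$ and put
\[
\tilde w(e_i)=w(e_i)+2^{-i}.
\]
Among the shortest $s$--$t$ paths of $G$, let $\pi(s,t)$ be the one of least $\tilde w$-weight. It is unique, because distinct edge sets have distinct $\tilde w$-weights.

The rule is consistent. If a subpath of $\pi(s,t)$ differed from the path chosen for its endpoints, then exchanging the two would give a shortest $s$--$t$ walk of smaller $\tilde w$-weight. This walk is a path because lengths are positive, a contradiction.

The weights $w$ are integers and the perturbations sum to less than $1$. Hence $\pi(s,t)$ also has least $w$-weight among shortest paths, and Lemma~\ref{lem:weights} gives the size bound. Both the feasibility tests and the paths $\pi(s,t)$ require only shortest path computations.
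\end{proof}

\section{Applications to Faults and Approximate Distances}\label{sec:more}

\subsection{Application to Fault-Tolerant Preservers}

\begin{proof}[Proof of Theorem~\ref{thm:faults}]
The $f$-fault-tolerant demands form an exact system, and Lemma~\ref{lem:minimal} gives a sparsifier of size $p\mapsto Z(n,p)$. Apply Theorem~\ref{thm:cores} with $\tau=2$, and assign the subgraph $W_q$ to the pair $q$. By property~1, it is an $f$-fault-tolerant preserver for $q$. Corollary~\ref{cor:union} bounds the union of any $p$ of these subgraphs by $144L\cdot Z(n,p)=O(Z(n,p)\log n)$.
\end{proof}

The constant here does not depend on $f$. For fixed $f$, feasibility can be tested by enumerating the failure sets, so the construction runs in polynomial time.

\subsection{Application to Pairwise Spanners}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $Q$ be the set of reachable pairs of distinct vertices. Call $F$ $k$-feasible for $(s,t)$ if
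\[
\dist_F(s,t)\le\alpha^k\big(\dist_G(s,t)+k\beta\big).
\]
This is a demand system. For each $F$ and $P$, fix a minimum-size pairwise $(\alpha,\beta)$-spanner of the graph $(V,F)$ for $P$, and let $\A(F,P)$ be its edge set. Since $(V,F)$ lies in the class, $|\A(F,P)|\le Z(n,|P|)$. If $(s,t)\in P$ and $F$ is $k$-feasible for $(s,t)$, then
\[
\dist_{\A(F,P)}(s,t)\le\alpha^{k+1}\big(\dist_G(s,t)+k\beta\big)+\beta\le\alpha^{k+1}\big(\dist_G(s,t)+(k+1)\beta\big).
\]
So $\A$ is a sparsifier.

Apply Theorem~\ref{thm:cores}, and assign to $q=(s,t)$ a shortest $s$--$t$ path in $W_q$. Since $Nm\le n^4$, the parameter $L$ of Section~\ref{sec:cores} is at most the one in the statement. Property~1 gives the length bound, and Corollary~\ref{cor:union} gives the size bound.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\paragraph{Limitations of the Reduction.}
We have shown that the offline, online and oblivious extremal sizes of exact preservers agree within a factor $O(\log n)$. We do not improve the offline exponents. Any improvement to them transfers to the other two models, and any online or oblivious lower bound is also an offline lower bound up to this factor.

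The sparsifier is applied to subgraphs of $G$ and to sampled demands. The benchmark is therefore the worst case over such instances, and our theorems do not give a competitive ratio against the optimum for one particular $G$ and $P$. The reduction also needs $G$ in advance, so it does not cover the model of \cite{BHT23} in which the adversary inserts edges as well as demands.

We do not know whether the remaining logarithm is necessary. We also do not know whether the accumulation of error in Theorem~\ref{thm:approx} can be avoided.

\begin{thebibliography}{CCTY26}

\bibitem[AB18]{AB18}
A.~Abboud and G.~Bodwin. Reachability preservers: New extremal bounds and approximation algorithms. In \emph{SODA}, 2018.

\bibitem[ALWZ21]{ALWZ21}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Annals of Mathematics}, 194(3), 2021.

\bibitem[BHT23]{BHT23}
G.~Bodwin, G.~Hoppenworth, and O.~Trabelsi. Bridge girth: A unifying notion in network design. In \emph{FOCS}, 2023.

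\bibitem[BL25]{BL25}
G.~Bodwin and T.~Le. Improved online reachability preservers. In \emph{SODA}, 2025.

\bibitem[BV16]{BV16}
G.~Bodwin and V.~Vassilevska Williams. Better distance preservers and additive spanners. In \emph{SODA}, 2016.

\bibitem[CCC22]{CCC22}
D.~Chakraborty, K.~Chatterjee, and K.~Choudhary. Pairwise reachability oracles and preservers under failures. In \emph{ICALP}, 2022.

\bibitem[CCTY26]{CCTY26}
Y.~Chen, Y.~Chen, Z.~Tan, and M.~Yang. Improved bounds on distance preservers. arXiv:2611.05878.

\bibitem[CE06]{CE06}
D.~Coppersmith and M.~Elkin. Sparse sourcewise and pairwise distance preservers. \emph{SIAM Journal on Discrete Mathematics}, 20(2), 2006.

\bibitem[Cla95]{Cla95}
K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{Journal of the ACM}, 42(2), 1995.

\bibitem[GW01]{GW01}
B.~G\"artner and E.~Welzl. A simple sampling lemma: Analysis and applications in geometric optimization. \emph{Discrete \& Computational Geometry}, 25(4), 2001.

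\bibitem[KP22]{KP22}
S.~Kogan and M.~Parter. Having hope in hops: New spanners, preservers and lower bounds for hopsets. In \emph{FOCS}, 2022.

\bibitem[NCS26]{NCS26}
Distance preservers of nearly conjectured size. arXiv:2612.23379.

\bibitem[PP24]{PP24}
J.~Park and H.~T. Pham. A proof of the Kahn--Kalai conjecture. \emph{Journal of the American Mathematical Society}, 37(1), 2024.

\bibitem[TS26]{TS26}
Weighted distance preservers via four-path tail swaps. arXiv:2612.47691.

\end{thebibliography}

\end{document}
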